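\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\rX}{{\rm X}}\newcommand{\rY}{{\rm Y}}\newcommand{\rZ}{{\rm Z}}
\newcommand{\rU}{{\rm U}}\newcommand{\rV}{{\rm V}}\newcommand{\rW}{{\rm W}}
\newcommand{\rM}{{\rm M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\allowdisplaybreaks

\title{Tetrahedron maps with a general noncommutative Lax matrix\\ and their classification by group factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the local Yang--Baxter equation is known to be a tetrahedron map if an associated matrix six-factorisation is unique. For a Lax matrix with four independent entries this uniqueness fails. We replace it by a necessary and sufficient condition, which consists of eight equations in the group $G$ of units of the underlying ring. We deduce that every Rota--Baxter operator on $G$ defines an invertible tetrahedron map in twelve noncommuting variables. For complex $N\times N$ blocks we find all dominant rational tetrahedron maps which have the general Lax matrix and respect the diagonal symmetry of the local Yang--Baxter equation. They correspond bijectively to pairs formed by a connected algebraic subgroup of $GL_N\times GL_N$ complementary to the diagonal and a coset of this subgroup in its normaliser. Finally, we remove the centrality assumption from a nonlinear Schr\"odinger type map of Konstantinou-Rizos by extending it to nine noncommuting variables.
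\end{abstract}

\noindent\textbf{PACS numbers:} 02.30.Ik, 02.20.-a.

\noindent\textbf{Mathematics Subject Classification 2020:} 16T25, 17B38, 14E07.

\noindent\textbf{Keywords:} Tetrahedron equation, local Yang--Baxter correspondence, matrix six-factorisation, quasideterminants, Rota--Baxter operators, classical $r$-matrices, NLS type maps.

\section{Introduction}
The tetrahedron equation of Zamolodchikov \cite{Zam} plays in three dimensions the role that the Yang--Baxter equation plays in two. Many of its set-theoretical solutions, called tetrahedron maps, come from the local Yang--Baxter equation of Maillet and Nijhoff \cite{MN}. In Korepanov's form \cite{Kor}, this equation asks for a product of three embedded $2\times2$ matrices to be refactorised in the opposite order. For generic block matrices the answer is unique only up to three gauge factors. Accordingly, Kashaev, Korepanov and Sergeev \cite{KKS} obtained the tetrahedron equation for the general block-matrix model only up to gauge transformations.

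Genuine maps have been found for special Lax matrices. Konstantinou-Rizos \cite[Theorem 3.3]{KR}, following a result on Yang--Baxter maps \cite{KP}, proved that a solution of the local Yang--Baxter equation is a tetrahedron map whenever a product of six Lax matrices determines its factors. Arguments of this kind apply to the noncommutative Hirota maps of Doliwa and Kashaev \cite{DK} and to nonlinear Schr\"odinger (NLS) type maps with two variables per matrix \cite{KR,KRK}. Igonin and Konstantinou-Rizos \cite{IKR} found maps with three commuting variables per matrix. When the refactorisation contains free variables, however, the six-factorisation is no longer unique, and these variables have been fixed case by case. The lack of a method for choosing them is pointed out in \cite[Remark 3.7]{KR}.

In this paper we solve this problem for the general Lax matrix, within the class of maps that keep the diagonal symmetry of the equation. The correct choices are governed by subgroups of $G\times G$ complementary to the diagonal. These are the objects behind the factorisation theory of classical $r$-matrices \cite{STS} and behind Rota--Baxter operators on groups \cite{GLS}. Such operators are known to produce Yang--Baxter maps \cite{BG}. To our knowledge, their appearance in the block-matrix model, the resulting twelve-variable tetrahedron maps and the classification are new.

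Section \ref{prelim} contains the notation and the definitions.

In section \ref{criterion} we prove the necessary and sufficient condition (Theorem \ref{crit}). We also show that tetrahedron maps with a diagonal Lax matrix lift to the full one.

Section \ref{general} contains the main results: the construction over an arbitrary ring (Theorem \ref{constr}) and the classification over complex matrix algebras (Theorem \ref{class}).

In section \ref{nls} we extend the NLS type map of \cite{KR} to fully noncommutative variables.

Section \ref{concl} discusses the scope of the results and some open questions.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
\begin{itemize}
\item $\mathfrak R$ is an associative ring with $1$ and $G$ is its group of units. We write $\Delta=\{(g,g)\}\subset G\times G$.
\item For $\rX=\mat abcd\in\Mat_2(\mathfrak R)$ and $i<k$, the matrix $\rX_{ik}$ acts as $\rX$ on the coordinates $i,k$ and as the identity on the others. The entries of $\rX$ are also written $a_\rX,\dots,d_\rX$.
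\item The \emph{pivots} of $\rX$ are $p=a$ and $q=d-ca^{-1}b$. Suppose that both are units, so that $\rX$ is invertible. We call $\rX$ \emph{regular} if $d\in G$ and \emph{degenerate} if $d=0$. Matrices are \emph{of one kind} if they are all regular or all degenerate.
\item For regular $\rX$ we also use the units $\bar p=a-bd^{-1}c$ and $\bar q=d$.
\end{itemize}
The elements $q$ and $\bar p$ are quasideterminants \cite{GGRW}. One has $(\rX^{-1})_{22}=q^{-1}$, and for regular $\rX$ the first row of $\rX^{-1}$ is $\bar p^{-1}(1,-bd^{-1})$.

\subsection{The tetrahedron equation and the local Yang--Baxter equation}
A map $T:\mathcal X^3\to\mathcal X^3$ is a \emph{tetrahedron map} if
\begin{equation}\label{TE}
T^{123}\circ T^{145}\circ T^{246}\circ T^{356}=T^{356}\circ T^{246}\circ T^{145}\circ T^{123}
\end{equation}
on $\mathcal X^6$, where the superscripts show the factors on which $T$ acts. For a partially defined map, \eqref{TE} is required wherever both sides are defined. We study maps $T:(\rX,\rY,\rZ)\mapsto(\rU,\rV,\rW)$ which solve the \emph{local Yang--Baxter equation}
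\begin{equation}\label{LYB}
\rU_{12}\rV_{13}\rW_{23}=\rZ_{23}\rY_{13}\rX_{12}.
\end{equation}
A map with an injective Lax matrix ${\rm L}(x)$ is included by identifying $x$ with ${\rm L}(x)$. Parametric maps are included in the same way.

\subsection{Gauge transformations}
In a product of embedded matrices, \emph{line} $i$ runs from right to left through the factors that carry the index $i$. These factors cut the line into \emph{edges}. The two end edges are \emph{outer} and the others are \emph{inner}. A \emph{gauge transformation} assigns an element $g_e\in G$ to each edge $e$. It replaces a factor $\rX$ with left edges $e_1,e_2$ and right edges $e_3,e_4$ by
\[
\diag(g_{e_1},g_{e_2})\,\rX\,\diag(g_{e_3},g_{e_4})^{-1}.
\]
It is called inner (outer) if it is trivial on the outer (inner) edges.

Inner transformations preserve the product. On the left-hand side of \eqref{LYB} they read
\begin{equation}\label{gauge}
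\rU\mapsto\rU\diag(g_1,g_2)^{-1},\qquad \rV\mapsto\diag(g_1,1)\rV\diag(1,g_3)^{-1},\qquad \rW\mapsto\diag(g_2,g_3)\rW.
\end{equation}
Outer transformations multiply both sides of \eqref{LYB} by diagonal matrices on the left and on the right, so they are symmetries of this equation. We call $T$ \emph{covariant} if it commutes with them.

The \emph{weight} of a factor $\rX_{ik}$ is $p_\rX$ on line $i$ and $q_\rX$ on line $k$. The \emph{potential} of an edge is the ordered product of the weights on its line to the right of that edge. The potentials of all edges determine all pivots. An inner gauge transformation multiplies the potential of $e$ by $g_e$ on the left; in particular, the inner transformations act freely. For regular matrices, the potentials built from $\bar p,\bar q$ transform in the same way.

\section{Matrix six-factorisation: a necessary and sufficient condition}\label{criterion}
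We first show that a refactorisation conserves the total weight of each line.

\begin{lemma}\label{cons}
If six matrices of one kind satisfy \eqref{LYB}, then
\begin{equation}\label{piv}
p_\rU p_\rV=p_\rY p_\rX,\qquad q_\rU p_\rW=p_\rZ q_\rX,\qquad q_\rV q_\rW=q_\rZ q_\rY.
\end{equation}
For regular matrices the same relations hold for $\bar p,\bar q$.
\end{lemma}
\begin{proof}
The first relation is the $(1,1)$ entry of \eqref{LYB}, and the third follows from the $(3,3)$ entry of the inverted equation. For $\bar p,\bar q$, use the $(1,1)$ entry of the inverted equation and the $(3,3)$ entry of \eqref{LYB}. The upper left and lower right $2\times2$ blocks of \eqref{LYB} are
\[
\rU\mat{a_\rV}{b_\rV c_\rW}{0}{a_\rW}=\mat{a_\rY}{0}{b_\rZ c_\rY}{a_\rZ}\rX,\qquad
\mat{d_\rU}{c_\rU b_\rV}{0}{d_\rV}\rW=\rZ\mat{d_\rX}{0}{c_\rY b_\rX}{d_\rY}.
\]
Taking $q$ of the first identity and $\bar p$ of the second gives the two middle relations.
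\end{proof}

We define the \emph{jumps} of a solution of \eqref{LYB} by
\begin{equation}\label{jumps}
j_1=p_\rV p_\rX^{-1}=p_\rU^{-1}p_\rY,\qquad j_2=p_\rW q_\rX^{-1}=q_\rU^{-1}p_\rZ,\qquad j_3=q_\rW q_\rY^{-1}=q_\rV^{-1}q_\rZ.
\end{equation}
Thus the refactorisation multiplies the potential of its $i$th inner edge by $j_i$ on the left, and changes no other potential.

Uniqueness of the factorisations up to gauge was noted for generic complex blocks in \cite{Kor,KKS}; see \cite{BR} for related factorisations over division rings. We need the following exact form.

\begin{lemma}\label{rigid}
Let $\rM$ be a product of matrices of a given kind, with one factor for each pair $1\le i<k\le l$, written in lexicographic order. Then $\rM$ and the pivots of the factors determine the factors.
\end{lemma}
\begin{proof}
We remove the factors one at a time from the left. Suppose that the remaining product is $\rM=\rX_{ik}\rM'$. In $\rM'$ the factors $(i,k+1),\dots,(i,l)$ come first, and the rest do not involve $i$. Hence $\rM'_{ii}$ is a product of pivots and $\rM'_{ki}=0$. Therefore
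\[
c_\rX a_\rX^{-1}=\rM_{ki}\rM_{ii}^{-1}.
\]
In the degenerate case, this element, $p=a$ and $q=-ca^{-1}b$ determine $\rX$. In the regular case, $(\rM'^{-1})_{ii}$ is also a unit and $(\rM'^{-1})_{ik}=0$, so
\[
b_\rX d_\rX^{-1}=-\big((\rM^{-1})_{ii}\big)^{-1}(\rM^{-1})_{ik}.
\]
Now $q=(1-ca^{-1}\cdot bd^{-1})\,d$ determines $d$, and hence $\rX$.
\end{proof}

\begin{corollary}\label{torsor}
Fix $\rX,\rY,\rZ$ of one kind. If \eqref{LYB} has a solution of that kind, then it has exactly one for each value of $(j_1,j_2,j_3)\in G^3$, and these solutions form one orbit of \eqref{gauge}. The same holds with the roles of the two sides exchanged.
\end{corollary}
\begin{proof}
The jumps determine the pivots of $\rU,\rV,\rW$, and \eqref{gauge} sends $j_i$ to $g_ij_i$. Now apply Lemma \ref{rigid}. Transposition, with $\mathfrak R$ replaced by its opposite ring, exchanges the two sides of \eqref{LYB} and preserves the pivots.
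\end{proof}

So the jumps are exactly the free variables of the correspondence \eqref{LYB}.

Attach the six arguments in \eqref{TE} to the pairs $12,13,23,14,24,34$. Then $T^{123}$, $T^{145}$, $T^{246}$, $T^{356}$ are refactorisations, or \emph{moves}, on the lines $123$, $124$, $134$, $234$. From now on a move is labelled by its lines. Factors with disjoint indices commute, so the two sides of \eqref{TE} transform one and the same product along two routes:
\begin{align*}
\text{A}:\quad&34\cdot24\cdot14\,[23\cdot13\cdot12]\to34\,[24\cdot14\cdot12]\,13\cdot23\\
&\qquad\to12\,[34\cdot14\cdot13]\,24\cdot23\to12\cdot13\cdot14\,[34\cdot24\cdot23],\\
\text{B}:\quad&[34\cdot24\cdot23]\,14\cdot13\cdot12\to23\cdot24\,[34\cdot14\cdot13]\,12\\
&\qquad\to23\cdot13\,[24\cdot14\cdot12]\,34\to[23\cdot13\cdot12]\,14\cdot24\cdot34.
\end{align*}
The brackets mark the triple that is refactorised next. After the fourth move both products are in lexicographic order.

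At every stage, line $i$ has two inner edges. Call the right one $i'$ and the left one $i''$. The inner edges of the successive moves are
\begin{equation}\label{edges}
\begin{array}{lllll}
\text{A}:&123:(1',2',3'),&124:(1'',2'',4'),&134:(1',3'',4''),&234:(2',3',4'),\\
\text{B}:&234:(2'',3'',4''),&134:(1'',3',4'),&124:(1',2',4''),&123:(1'',2'',3'').
\end{array}
\end{equation}
Quantities belonging to route B will carry a hat.

\begin{theorem}\label{crit}
Let $T$ solve \eqref{LYB} in matrices of one kind. Then $T$ is a tetrahedron map if and only if, whenever both routes are defined,
\begin{equation}\label{eight}
\begin{aligned}
1'&:\ j_1^{134}j_1^{123}=\hat\jmath_1^{\,124},&\qquad 1''&:\ j_1^{124}=\hat\jmath_1^{\,123}\hat\jmath_1^{\,134},\\
2'&:\ j_1^{234}j_2^{123}=\hat\jmath_2^{\,124},& 2''&:\ j_2^{124}=\hat\jmath_2^{\,123}\hat\jmath_1^{\,234},\\
3'&:\ j_2^{234}j_3^{123}=\hat\jmath_2^{\,134},& 3''&:\ j_2^{134}=\hat\jmath_3^{\,123}\hat\jmath_2^{\,234},\\
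4'&:\ j_3^{234}j_3^{124}=\hat\jmath_3^{\,134},& 4''&:\ j_3^{134}=\hat\jmath_3^{\,124}\hat\jmath_3^{\,234}.
\end{aligned}
\end{equation}
More precisely, let $\ell_e$ and $\hat\ell_e$ be the two sides of the equation labelled $e$. The outcome of route A is always the image of the outcome of route B under the inner gauge transformation $g_e=\ell_e\hat\ell_e^{-1}$. For regular matrices, the jumps formed from $\bar p,\bar q$ give the same elements $g_e$.
\end{theorem}
\begin{proof}
By \eqref{jumps} and \eqref{edges}, route A multiplies the potential of an inner edge $e$ by $\ell_e$, and route B multiplies it by $\hat\ell_e$. Neither route changes the potentials of the outer edges. Apply $(g_e)$ to the outcome of B. The result has the same product and the same pivots as the outcome of A, so the two coincide by Lemma \ref{rigid}. Since the inner transformations act freely, \eqref{TE} holds exactly when all $g_e=1$. The last claim follows by comparing the potentials built from $\bar p,\bar q$.
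\end{proof}

The theorem applies to the Hirota, lattice mKdV, NLS and Sergeev matrices of \cite{KR}, with invertible variables. It needs no uniqueness assumption on the six-factorisation.

\subsection{Lifting from diagonal Lax matrices}
Relations \eqref{piv} are equation \eqref{LYB} for the matrices $\diag(p,q)$. Let $S$ be a map of $(G^2)^3$ to itself which solves \eqref{piv}. By Corollary \ref{torsor}, whenever \eqref{LYB} is solvable in the given kind, it has exactly one solution whose pivots are prescribed by $S$. Denote this solution by $T_S(\rX,\rY,\rZ)$.

\begin{proposition}\label{lift}
If $S$ is a tetrahedron map, so is $T_S$. If $S$ is bijective, then $T_S$ is a bijection between the sets of triples that can occur on the two sides of \eqref{LYB}.
\end{proposition}
\begin{proof}
If $S$ satisfies \eqref{TE}, the outcomes of the two routes have equal pivots and equal products, and Lemma \ref{rigid} applies. The inverse of $T_S$ is obtained from $S^{-1}$ by the last statement of Corollary \ref{torsor}.
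\end{proof}

\begin{remark}\label{braid}
Let $\sigma(\alpha,\beta)=(\alpha',\beta')$ be a Yang--Baxter map on $G$ with $\alpha'\beta'=\beta\alpha$; the braiding operators of \cite{LYZ} provide such maps. Put
\[
(p_\rU,p_\rV)=\sigma(p_\rX,p_\rY),\qquad(q_\rU,p_\rW)=\sigma(q_\rX,p_\rZ),\qquad(q_\rV,q_\rW)=\sigma(q_\rY,q_\rZ).
\]
As usual for a product of three Yang--Baxter maps, \eqref{TE} for this $S$ splits into four Yang--Baxter equations, one on each line. Hence $T_S$ is a tetrahedron map. In general it is not covariant, as the case $\sigma={\rm id}$ shows.
\end{remark}

\section{Tetrahedron maps with the general Lax matrix}\label{general}
In this section all matrices are regular and their entries are otherwise unconstrained. Let $\bar\jmath_i$ be given by \eqref{jumps} with $\bar p,\bar q$ in place of $p,q$, and put
\[
J_i=(j_i,\bar\jmath_i)\in G\times G,\qquad \gamma_i=j_i^{-1}\bar\jmath_i.
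\]
Outer gauge transformations preserve $J_i$. Inner transformations $g$ of $(\rX,\rY,\rZ)$ and $h$ of $(\rU,\rV,\rW)$ act by
\begin{equation}\label{Jgauge}
J_i\mapsto(h_i,h_i)\,J_i\,(g_i,g_i)^{-1},\qquad\gamma_i\mapsto g_i\gamma_ig_i^{-1}.
\end{equation}
In particular, $\gamma_i$ depends only on $(\rX,\rY,\rZ)$ and not on the chosen solution.

\subsection{Construction over an arbitrary ring}
We begin with one explicit solution. Write $\rM=\rZ_{23}\rY_{13}\rX_{12}=(m_{ik})$. The entries $m_{11}=a_\rY a_\rX$ and $m_{33}=d_\rZ d_\rY$ are units. Set
\[
\lambda=m_{21}m_{11}^{-1},\quad\rho=m_{33}^{-1}m_{32},\quad\theta=m_{12}-m_{13}\rho,\quad\tau=m_{23}-\lambda m_{13},\quad\mu=m_{22}-m_{23}\rho-\lambda\theta.
\]

\begin{lemma}\label{exist}
Equation \eqref{LYB} has a regular solution if and only if $\mu\in G$. In that case one solution is
\begin{equation}\label{part}
\rU=\mat1\theta\lambda{\mu+\lambda\theta},\quad
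\rV=\mat{m_{11}}{m_{13}-\theta\mu^{-1}\tau}{m_{31}}{m_{33}},\quad
\rW=\mat{1+\mu^{-1}\tau\rho}{\mu^{-1}\tau}\rho1.
\end{equation}
\end{lemma}
\begin{proof}
For a regular solution, $\lambda=c_\rU a_\rU^{-1}$ and $\rho=d_\rW^{-1}c_\rW$. Hence $\mu=(-\lambda,1,0)\,\rM\,(0,1,-\rho)^T=q_\rU\bar p_\rW$ is a unit.

Conversely, let $\mu\in G$. Then
\[
\mat10{-\lambda}1_{12}\rM\mat10{-\rho}1_{23}=
\begin{pmatrix}m_{11}&\theta&m_{13}\\0&\mu&\tau\\m_{31}&0&m_{33}\end{pmatrix}
=\mat1\theta0\mu_{12}\rV_{13}\mat1{\mu^{-1}\tau}01_{23}.
\]
So \eqref{part} solves \eqref{LYB} and consists of invertible matrices. The blocks displayed in the proof of Lemma \ref{cons} give $\mu+\lambda\theta=\bar p_\rZ\bar q_\rX$ and $\mu+\tau\rho=m_{22}-\lambda m_{12}=p_\rZ q_\rX$. Hence all diagonal entries in \eqref{part} are units.
\end{proof}

The free variables can now be fixed by a subgroup of $G\times G$.

\begin{theorem}\label{constr}
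Let $H\subset G\times G$ be a subgroup with $H\cap\Delta=\{1\}$, and let $\nu\in G\times G$ normalise $H$. Then \eqref{LYB} has at most one regular solution with
\begin{equation}\label{rule}
J_1\in H,\qquad J_2\in\nu H,\qquad J_3\in H.
\end{equation}
The partial map $T_{H,\nu}$ so defined is an injective covariant tetrahedron map. If $\Delta H=G\times G$, it is defined whenever $\mu\in G$, and it is a bijection between the sets of regular triples that can occur on the two sides of \eqref{LYB}.
\end{theorem}
\begin{proof}
A left or right coset of $\Delta$ meets each of $H$ and $\nu H=H\nu$ at most once. If $\Delta H=G\times G$, it meets each of them exactly once. By \eqref{Jgauge}, Corollary \ref{torsor} and Lemma \ref{exist}, this gives uniqueness, injectivity and the last claim. The map is covariant because outer transformations preserve the $J_i$.

Now replace $j_i$ by $J_i$ in \eqref{eight}. On lines $1$ and $4$, both sides of each equation lie in $H$. On lines $2$ and $3$, each side contains exactly one factor $J_2$, so both sides lie in $\nu H$. In every case the left side times the inverse of the right side lies in $H$. By Theorem \ref{crit} this element is $(g_e,g_e)\in\Delta$. Hence $g_e=1$ for all $e$.
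\end{proof}

To evaluate $T_{H,\nu}$, one computes the $J_i$ of \eqref{part}, factorises them in $\Delta H$ or $\Delta H\nu$, and removes the factors in $\Delta$ by \eqref{gauge}. Here are some examples.
\begin{itemize}
\item The subgroups with $H\cap\Delta=\{1\}$ and $\Delta H=G\times G$ are the graphs $\{(B(g),gB(g))\}$ of maps $B:G\to G$ with
\[
B(g)B(h)=B\big(gB(g)hB(g)^{-1}\big).
\]
These maps are the Rota--Baxter operators of \cite{GLS}. So each of them gives an invertible tetrahedron map in the twelve entries of $\rX,\rY,\rZ$.
\item For $H=\{1\}\times G$ and $\nu=1$, the rule is $p_\rV=p_\rX$, $p_\rW=q_\rX$, $q_\rW=q_\rY$. We call this map $T_0$. It is given by rational formulas over every ring and commutes with all gauge transformations.
\item For $H=G\times\{1\}$ and $\nu=1$, the matrices $\mat{1+bc}bc1$ form an invariant set. On it we recover the NLS type map of \cite{KRK} with unit parameters.
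\item One can take $H=G_-\times G_+$ for any subgroups with $G_-\cap G_+=\{1\}$. For $G=GL_N(\mathbb C)$, the $LU$ and $QR$ decompositions therefore both give tetrahedron maps.
\end{itemize}

\subsection{Classification for complex blocks}
Let $\mathfrak R=\Mat_N(\mathbb C)$, $G=GL_N(\mathbb C)$ and $n=N^2$. We call $H\subset G\times G$ \emph{complementary} if it is a connected Zariski closed subgroup of dimension $n$ with $H\cap\Delta=\{1\}$. Our main result is that Theorem \ref{constr} gives all covariant maps.

\begin{theorem}\label{class}
Let $N\geq1$. The dominant rational maps of $\Mat_{2N}(\mathbb C)^3$ which solve \eqref{LYB}, are covariant and satisfy \eqref{TE} are exactly the maps $T_{H,\nu}$, where $H$ is complementary and $\nu$ normalises $H$. All of them are birational, and the map determines $H$ and $\nu H$.
\end{theorem}

The proof uses \emph{reduced} matrices, meaning those with $p=q=1$. They are parametrised by pairs $x=(x^+,x^-)\in\mathfrak R^2$:
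\[
\rX=\mat1{x^+}{x^-}{1+x^-x^+},\qquad\bar p(x)=(1+x^+x^-)^{-1},\qquad\bar q(x)=1+x^-x^+.
\]
Any product of regular matrices can be made reduced by a gauge transformation whose value on one edge of each line is prescribed. The map $T_0$ restricts to a rational map $(x,y,z)\mapsto(u,v,w)$ of reduced triples, which is defined at the origin and fixes it. The off-diagonal entries of \eqref{LYB} give
\begin{equation}\label{red}
\begin{aligned}
&\text{(i)}\ \ u^-=x^-+z^+y^-,&&\text{(ii)}\ \ v^-=y^-+z^-u^-,&&\text{(iii)}\ \ w^-=z^-+v^-u^+,\\
&\text{(iv)}\ \ u^+=x^+-v^+w^-,&&\text{(v)}\ \ v^+=y^+-x^+w^+,&&\text{(vi)}\ \ w^+=z^+-x^-y^+.
\end{aligned}
\end{equation}
This is a form of the discrete three-wave system; compare \cite{BS,Ser,KRK}. On reduced triples,
\begin{equation}\label{gam}
\gamma_1=\bar p(v)\bar p(x)^{-1}=\bar p(u)^{-1}\bar p(y),\quad
\gamma_2=\bar p(w)\bar q(x)^{-1}=\bar q(u)^{-1}\bar p(z),\quad
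\gamma_3=\bar q(w)\bar q(y)^{-1}.
\end{equation}

\begin{lemma}\label{coord}
Each of $(u,v,w)$, $(x,v,z)$, $(u,y,w)$, $(x,v,w)$, $(u,y,z)$, $(x,y,v)$ and $(x,z,w)$ is a system of birational coordinates on the space of reduced triples.
\end{lemma}
\begin{proof}
It suffices to recover $(x,y,z)$ rationally. In the first five cases we solve \eqref{red} in the following order, where braces denote a pair of equations solved together:
\[
\begin{array}{ll}
(u,v,w):\ \text{iii, ii, iv, v, \{i, vi\}};\qquad&(x,v,z):\ \text{\{i, ii\}, \{iii, iv\}, \{v, vi\}};\\
(u,y,w):\ \text{\{i, vi\}, \{ii, iii\}, \{iv, v\}};\qquad&(x,v,w):\ \text{iv, iii, v, vi, \{i, ii\}};\\
(u,y,z):\ \text{i, ii, iii, vi, \{iv, v\}}.
\end{array}
\]
Each step is a linear system for the new unknowns. Its determinant is $\pm1$ at the origin, so it is generically nonzero.

In particular, $x^\pm$ and $u^\pm$ are generically invertible. Given $(x,y,v)$, equations v, vi, i, ii therefore yield $w^+,z^+,u^-,z^-$. Given $(x,z,w)$, equations vi, v, iv, iii yield $y^+,v^+,u^+,v^-$, which returns us to the case $(x,v,z)$.
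\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $H$ be complementary and let $\nu$ normalise it. Multiplication $\Delta\times H\to G\times G$ is injective and the dimensions agree, so it is an open embedding. Hence $(1,\gamma)$ lies in $\Delta H$ and in $\Delta H\nu$ for generic $\gamma$, with factors rational in $\gamma$. Each $\gamma_i$ is a dominant map to $G$, by \eqref{gam} and Lemma \ref{coord}. So $T_{H,\nu}$ is a rational map. By Theorem \ref{constr} it is a covariant tetrahedron map. It is injective, and therefore birational. The sets $H$ and $\nu H$ are the closures of the images of $J_1$ and $J_2$, so they are determined by the map.

Conversely, let $T$ have the stated properties. Its jumps are rational functions of $\zeta=(\rX,\rY,\rZ)$, invariant under outer gauge transformations.

\medskip\noindent\emph{Step 1: $j_i$ is invariant under gauge transformations on the inner edges of the other two lines.}

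For an inner transformation $g$, Corollary \ref{torsor} and \eqref{Jgauge} give $T(g\cdot\zeta)=h\cdot T(\zeta)$, where $h_i=j_i(g\cdot\zeta)\,g_i\,j_i(\zeta)^{-1}$. Let $D(\zeta)=(D_{ik})$ be the differential of $g\mapsto h$ at $g=1$. It is a $3\times3$ matrix of $n\times n$ blocks. Since $T$ is dominant and the inner transformations act freely, $D$ is generically invertible. As $G$ is connected, it is enough to show that $D$ is block diagonal.

Differentiate \eqref{TE} along the gauge transformations on the eight inner edges. By covariance, a move acts by $D$ on its three components in \eqref{edges} and fixes the other five. Thus two products of $8\times8$ block matrices are equal. Each move is applied to a generic triple, so a block that vanishes at one move vanishes identically.

In rows $1',4''$, the columns $(1',2')$, $3'$, $(3'',4'')$ and $2''$ give, respectively,
\begin{align*}
\begin{pmatrix}D^{134}_{11}\\D^{134}_{31}\end{pmatrix}\begin{pmatrix}D^{123}_{11}&D^{123}_{12}\end{pmatrix}
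&=\mat{\hat D^{124}_{11}}{\hat D^{124}_{12}}{\hat D^{124}_{31}}{\hat D^{124}_{32}},&
\begin{pmatrix}D^{134}_{11}\\D^{134}_{31}\end{pmatrix}D^{123}_{13}&=0,\\
\begin{pmatrix}\hat D^{124}_{13}\\\hat D^{124}_{33}\end{pmatrix}\begin{pmatrix}\hat D^{234}_{32}&\hat D^{234}_{33}\end{pmatrix}
&=\mat{D^{134}_{12}}{D^{134}_{13}}{D^{134}_{32}}{D^{134}_{33}},&
\begin{pmatrix}\hat D^{124}_{13}\\\hat D^{124}_{33}\end{pmatrix}\hat D^{234}_{31}&=0.
\end{align*}
A $2n\times2n$ submatrix of an invertible $3n\times3n$ matrix has rank at least $n$. So the left equations show that the two block columns are injective. The right equations then give $D_{13}=D_{31}=0$, and consequently $D_{11}$ and $D_{33}$ are invertible.

The entries $(1'',3')$, $(4',2'')$, $(3'',1')$ and $(2',4'')$ read
\[
\hat D^{123}_{11}\hat D^{134}_{12}=0,\qquad D^{234}_{33}D^{124}_{32}=0,\qquad D^{134}_{21}D^{123}_{11}=0,\qquad\hat D^{124}_{23}\hat D^{234}_{33}=0.
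\]
Hence the other four off-diagonal blocks vanish too.

\medskip\noindent\emph{Step 2: on reduced triples, $j_1$ is a function of $(x,v)$ and also of $(u,y)$, while $j_2$ is a function of $(x,w)$ and also of $(u,z)$.}

By Step 1, $j_i$ is invariant under all gauge transformations that are trivial on the $i$th inner edge. Every orbit of this group contains a reduced triple. So $j_i$ is defined at generic reduced triples and is determined by its values there.

For reduced $\zeta$ and inner $g$, the triple $T(g\cdot\zeta)$ is the image of $T_0(\zeta)$ under the inner transformation with components
\[
\phi_i(\zeta)(g_i)=j_i(g\cdot\zeta)\,g_i.
\]
By Step 1, the right side involves no component of $g$ other than $g_i$.

Take a generic reduced six-tuple $\xi=(x,y,z,r,s,t)$ and apply $T_0$ along both routes. The outcomes agree by Theorem \ref{constr}, so we may write the moves as
\[
\begin{array}{ll}
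{\rm A}123:\ (x,y,z)\mapsto(\tilde x,\tilde y,\tilde z),\qquad&{\rm B}234:\ (z,s,t)\mapsto(\hat z,\hat s,\hat t),\\
{\rm A}124:\ (\tilde x,r,s)\mapsto(x^*,\tilde r,\tilde s),&{\rm B}134:\ (y,r,\hat t)\mapsto(\hat y,\hat r,t^*),\\
{\rm A}134:\ (\tilde y,\tilde r,t)\mapsto(y^*,r^*,\tilde t),&{\rm B}124:\ (x,\hat r,\hat s)\mapsto(\hat x,r^*,s^*),\\
{\rm A}234:\ (\tilde z,\tilde s,\tilde t)\mapsto(z^*,s^*,t^*),&{\rm B}123:\ (\hat x,\hat y,\hat z)\mapsto(x^*,y^*,z^*).
\end{array}
\]
Up to outer transformations, a generic six-tuple is an inner transform of such a $\xi$. Under $T$ it remains an inner transform of the corresponding stage above, and each move applies the maps $\phi_i$ to three of the eight gauge elements. On the edges $1',1'',2',2''$, equation \eqref{TE} therefore gives the identities in the first column below.
\[
\begin{array}{lll}
\text{(a)}\ \ \hat\phi_1^{124}=\phi_1^{134}\circ\phi_1^{123}\quad&(x,\tilde y,z,r^*,\hat s,t)\quad&\text{A123, B234, A134, A124}\\[2pt]
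\text{(b)}\ \ \phi_1^{124}=\hat\phi_1^{123}\circ\hat\phi_1^{134}&(x^*,\hat y,z^*,r,\tilde s,t^*)&\text{A124, B134, A234, A123, B123, B234}\\[2pt]
\text{(c)}\ \ \hat\phi_2^{124}=\phi_1^{234}\circ\phi_2^{123}&(x,\tilde y,\tilde z,r^*,s^*,\tilde t)&\text{A123, A134, A234, A124}\\[2pt]
\text{(d)}\ \ \phi_2^{124}=\hat\phi_2^{123}\circ\hat\phi_1^{234}&(x^*,\hat y,\hat z,r,s,\hat t)&\text{B234, B134, A124, A123}
\end{array}
\]
Each six-tuple in the second column is a system of birational coordinates for $\xi$. Indeed, $\xi$ is recovered from it by applying Lemma \ref{coord} to the moves in the third column, in the order listed. We read each identity in its own coordinates.
\begin{itemize}
\item[(a)] The left side depends on $(x,r^*,\hat s)$, which are the coordinates $(x,v,z)$ of its move. The right side depends on $(\tilde y,r^*,t)$ and $(x,\tilde y,z)$, so it does not involve $\hat s$. Hence $\phi_1$ depends only on $(x,v)$.
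\item[(b)] The left side depends on $(x^*,r,\tilde s)$, of type $(u,y,w)$. The right side depends on $(x^*,\hat y,z^*)$ and $(\hat y,r,t^*)$. Hence $\phi_1$ depends only on $(u,y)$.
\item[(c)] The left side depends on $(x,r^*,s^*)$, of type $(x,v,w)$. The right side depends on $(\tilde z,s^*,\tilde t)$ and $(x,\tilde y,\tilde z)$. Hence $\phi_2$ depends only on $(x,w)$.
\item[(d)] The left side depends on $(x^*,r,s)$, of type $(u,y,z)$. The right side depends on $(x^*,\hat y,\hat z)$ and $(\hat z,s,\hat t)$. Hence $\phi_2$ depends only on $(u,z)$.
\end{itemize}
Since $j_i(\zeta)=\phi_i(\zeta)(1)$, the claim follows.

\medskip\noindent\emph{Step 3: for $i=1,2$ there is a rational map $\eta_i:G\dashrightarrow G$ with $j_i=\eta_i(\gamma_i)$.}

A gauge transformation equal to $g$ on all of line $2$, and trivial elsewhere, preserves reduced triples and preserves $j_1$. It fixes $y,v$, sends $(x^+,x^-)$ to $(x^+g^{-1},gx^-)$, and acts on $u$ in the same way. So $j_1$ depends on $x$ and $u$ only through $x^+x^-$ and $u^+u^-$. Line $3$ gives the same conclusion for $v$ and $y$. Treating $j_2$ likewise with lines $1$ and $3$, we obtain rational functions $F_i,F_i'$ with
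\[
j_1=F_1\big(\bar p(x),\bar p(v)\big)=F_1'\big(\bar p(y),\bar p(u)\big),\qquad
j_2=F_2\big(\bar q(x),\bar p(w)\big)=F_2'\big(\bar p(z),\bar q(u)\big).
\]
By \eqref{gam}, both identities have the form
\[
F_i(\alpha,\gamma_i\alpha)=F_i'(\beta,\beta\gamma_i^{-1}).
\]
Here $\alpha,\beta,\gamma_i$ are independent, because $(x,y,v)$ and $(x,z,w)$ are coordinate systems. The common value therefore depends only on $\gamma_i$. This proves the claim on reduced triples. It extends to all triples, since $j_i$ and $\gamma_i$ are both invariant under the transformations that are trivial on the $i$th inner edge.

\medskip\noindent\emph{Step 4: the group $H$.}

For $i=1,2$, let $\Gamma_i\subset G\times G$ be the closure of the image of $J_i=(\eta_i(\gamma_i),\eta_i(\gamma_i)\gamma_i)$. It is irreducible of dimension $n$, and $\pi(g,\bar g)=g^{-1}\bar g$ maps it birationally onto $G$. By Theorem \ref{crit}, equations \eqref{eight} hold for the $J_i$.

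We claim that in equations $1'$, $2'$ and $2''$ the two factors of the product vary independently. For $T_0$ applied to $\xi$, the values $(\gamma,\gamma')$ of $\pi$ at the earlier and the later factor are, respectively,
\begin{gather*}
\big(\bar p(\tilde y)\bar p(x)^{-1},\ \bar p(r^*)\bar p(\tilde y)^{-1}\big),\qquad
\big(\bar p(\tilde z)\bar q(x)^{-1},\ \bar p(s^*)\bar p(\tilde z)^{-1}\big),\\
\big(\bar p(\hat z)^{-1}\bar p(s),\ \bar q(x^*)^{-1}\bar p(\hat z)\big).
\end{gather*}
By the coordinates (a), (c), (d), each pair is generic in $G\times G$. Now apply $T$ to an inner transform of $\xi$ with the element $g$ on the edge in question. By \eqref{Jgauge}, the pair becomes $(g\gamma g^{-1},h\gamma'h^{-1})$, where $h=\eta_i(g\gamma g^{-1})g$ and $i$ is the index of the earlier factor. Since $h$ does not involve $\gamma'$, this pair is generic as well. Taking closures, we get
\[
\Gamma_1\Gamma_1\subset\Gamma_1,\qquad\Gamma_1\Gamma_2\subset\Gamma_2,\qquad\Gamma_2\Gamma_1\subset\Gamma_2.
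\]

A translate of $\Gamma_1$ is closed and irreducible of dimension $n$. Hence $\omega\Gamma_1=\Gamma_1$ for every $\omega\in\Gamma_1$, so $H=\Gamma_1$ is a connected closed subgroup. For the same reason, $H\nu=\Gamma_2=\nu H$ for any $\nu\in\Gamma_2$. The nonempty fibres of the birational map $\pi|_H$ are cosets of $H\cap\Delta$, so $H\cap\Delta=\{1\}$. Finally, equation $3'$ gives $J_3^{123}=(J_2^{234})^{-1}\hat J_2^{134}\in H$. Thus $T$ satisfies \eqref{rule}, and $T=T_{H,\nu}$.
\end{proof}

In two cases the list can be written out in full.

\begin{corollary}
For $N=1$, the maps of Theorem \ref{class} are given by
\begin{equation}\label{list}
j_1=(\det\gamma_1)^m,\qquad j_2=\kappa\,(\det\gamma_2)^m,\qquad j_3=(\det\gamma_3)^m,\qquad m\in\mathbb Z,\ \kappa\in\mathbb C^*.
\end{equation}
For $N\ge2$, those which also commute with simultaneous conjugation of all twelve blocks are given either by \eqref{list} or by \eqref{list} with $\bar\jmath_i$ in place of $j_i$.
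\end{corollary}
\begin{proof}
Suppose first that all first components in $H$ are scalar, as is automatic for $N=1$. Then $\pi|_H$ is an isomorphism of algebraic groups. The first component is thus a character of $G$, that is, a power of the determinant. We may take $\nu=(\kappa,\kappa)$ with $\kappa\in G$, and the coset $\nu H$ is invariant under conjugation by $\Delta$ exactly when $\kappa$ is scalar. This gives \eqref{list}, and every choice of $m,\kappa$ arises in this way. The case of scalar second components is symmetric.

Now let $N\ge2$ and let $T$ commute with conjugation. The normaliser of $H$ contains the dense set $\Delta H$, so $H$ is normal. Its Lie algebra is an ideal of $\mathfrak{sl}_N\oplus\mathfrak{sl}_N\oplus\mathbb C^2$ complementary to the diagonal. It is therefore the sum of one simple factor and a central line, and one of the two cases above applies.
\end{proof}

\begin{remark}
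The Lie algebra of a complementary subgroup has the form $\{(R\alpha-\alpha,R\alpha+\alpha):\alpha\in\mathfrak{gl}_N\}$ for a unique linear operator $R$. As in \cite{STS}, it is a subalgebra precisely when
\[
[R\alpha,R\beta]-R\big([R\alpha,\beta]+[\alpha,R\beta]\big)=-[\alpha,\beta].
\]
So every map in Theorem \ref{class} comes from a solution of the modified classical Yang--Baxter equation, although no Poisson structure was assumed.
\end{remark}

\section{An NLS type tetrahedron map without centrality}\label{nls}
The NLS type map of \cite[Proposition 4.1]{KR} has the Lax matrix $\mat{x_1}{x_2}{\kappa x_2^{-1}}0$, where both $x_1$ and $\kappa$ are required to be central. We consider instead
\[
\rX=\mat{x_1}{x_2}{x_3}0,\qquad x_1,x_2,x_3\in G,
\]
with no commutation relations, and use the same notation for the other five matrices.

\begin{theorem}\label{nine}
Let $f=z_1x_3+z_2y_3x_1$. For $f\in G$, the formulas
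\begin{equation}\label{ninemap}
\begin{aligned}
u_1&=y_1,&u_2&=y_1x_1f^{-1}z_1x_3x_1^{-1}x_2w_1^{-1},&u_3&=fx_1^{-1},\\
v_1&=x_1,&v_2&=x_1f^{-1}z_2y_3x_2w_3^{-1},&v_3&=z_3x_3,\\
w_1&=y_1z_1x_1^{-1},&w_2&=u_2^{-1}y_2,&w_3&=x_1z_3z_1^{-1}z_2y_1^{-1}w_2^{-1}w_1,
\end{aligned}
\end{equation}
evaluated in the order $w_1,u_2,w_2,w_3,v_2$, define an invertible tetrahedron map which solves \eqref{LYB}. The NLS type map of \cite{KR} is its restriction to central $x_1,y_1,z_1$ and central $x_3x_2$, $y_3y_2$, $z_3z_2$.
\end{theorem}
\begin{proof}
For degenerate matrices, \eqref{LYB} is the system
\begin{gather*}
u_1v_1=y_1x_1,\qquad u_1v_2w_3+u_2w_1=y_1x_2,\qquad u_2w_2=y_2,\\
u_3v_1=f,\qquad u_3v_2w_3=z_2y_3x_2,\qquad v_3=z_3x_3.
\end{gather*}
For \eqref{ninemap}, the second equation follows from $z_2y_3+z_1x_3x_1^{-1}=fx_1^{-1}$, and the others are immediate.

Describe the pivots by $(p,\omega)$ with $\omega=qp$, and write $g\triangleright\omega=g\omega g^{-1}$. Consider the bijection
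\[
S:\big((p_1,\omega_1),(p_2,\omega_2),(p_3,\omega_3)\big)\mapsto
\big((p_2,\ p_3\triangleright\omega_1),\ (p_1,\ (\omega_3p_3^{-1})\triangleright\omega_2),\ (p_2p_3p_1^{-1},\ p_1\triangleright\omega_3)\big).
\]
Its $p$-part is a tetrahedron map found in \cite{IKR}. In terms of $q$, the map $S$ reads
\[
q_\rU=p_\rZ q_\rX p_\rX p_\rZ^{-1}p_\rY^{-1},\qquad q_\rV=q_\rZ q_\rY p_\rY q_\rZ^{-1}p_\rX^{-1},\qquad q_\rW=p_\rX q_\rZ p_\rY^{-1},
\]
so it solves \eqref{piv}. Map \eqref{ninemap} has the same $p_\rV$, $p_\rW$ and $q_\rW=-w_3w_1^{-1}w_2$ as $S$. It therefore has the same jumps and equals $T_S$.

Substitution shows that both sides of \eqref{TE} for $S$ send $(p_i,\omega_i)_{i=1}^6$ to
\begin{gather*}
\big(p_4,\ (p_5p_3)\triangleright\omega_1\big),\qquad
\big(p_2,\ (p_6\omega_3p_3^{-1})\triangleright\omega_2\big),\qquad
\big(p_4p_5p_2^{-1},\ (p_2p_6)\triangleright\omega_3\big),\\
\big(p_1,\ (\omega_6p_6^{-1}\omega_5p_5^{-1})\triangleright\omega_4\big),\qquad
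\big(p_2p_3p_1^{-1},\ (p_1\omega_6p_6^{-1})\triangleright\omega_5\big),\\
\big(p_4p_5p_6p_3^{-1}p_2^{-1},\ (p_2p_3)\triangleright\omega_6\big).
\end{gather*}
By Proposition \ref{lift}, map \eqref{ninemap} is an invertible tetrahedron map.

Finally, let $x_1,y_1,z_1$ and $\kappa_1=x_3x_2$, $\kappa_2=y_3y_2$, $\kappa_3=z_3z_2$ be central, and put $h=z_2y_2^{-1}x_2$. Then $f=(\kappa_1z_1+\kappa_2x_1h)x_2^{-1}$, so $f^{-1}hf=x_2z_2y_2^{-1}$. Formulas \eqref{ninemap} become
\[
u_2=\kappa_1x_1f^{-1},\qquad v_2=\kappa_1^{-1}\kappa_2\kappa_3^{-1}x_2z_2,\qquad w_2=\kappa_1^{-1}x_1^{-1}fy_2,
\]
with $u_3u_2=\kappa_1$, $v_3v_2=\kappa_2$ and $w_3w_2=\kappa_3$. Together with $u_1,v_1,w_1$, this is the map of \cite[Proposition 4.1]{KR}.
\end{proof}

\section{Conclusions}\label{concl}
For regular and degenerate Lax matrices over any ring, we replaced the sufficient six-factorisation condition by the equivalent system \eqref{eight}. This gave two methods for fixing the free variables of a local Yang--Baxter correspondence: lifting a diagonal map (Proposition \ref{lift}) and choosing a subgroup of $G\times G$ (Theorem \ref{constr}). The first removes the centrality assumption from the NLS type map. The second yields every covariant dominant rational tetrahedron map of the general block-matrix model, for every block size (Theorem \ref{class}).

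The following questions are not settled here.
\begin{itemize}
\item By Remark \ref{braid}, covariance cannot be dropped from Theorem \ref{class}. A classification without it would have to include all product-preserving birational Yang--Baxter maps on $GL_N$.
\item Theorem \ref{crit} requires invertible pivots. It does not cover antidiagonal Lax matrices, such as the collision matrix in \cite{KR}.
\item When the operator $R$ is skew-symmetric, it is natural to ask whether $T_{H,\nu}$ preserves a Poisson bracket and admits a quantisation.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BG} V.G. Bardakov and V. Gubarev, Rota--Baxter groups, skew left braces, and the Yang--Baxter equation, J. Algebra 596 (2022) 328--351.
\bibitem{BS} V.V. Bazhanov and S.M. Sergeev, Zamolodchikov's tetrahedron equation and hidden structure of quantum groups, J. Phys. A 39 (2006) 3295--3310.
\bibitem{BR} A. Berenstein and V. Retakh, Noncommutative double Bruhat cells and their factorizations, Int. Math. Res. Not. (2005) 477--516.
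\bibitem{DK} A. Doliwa and R.M. Kashaev, Non-commutative bi-rational maps satisfying Zamolodchikov equation, and Desargues lattices, J. Math. Phys. 61 (2020) 092704.
\bibitem{GGRW} I. Gelfand, S. Gelfand, V. Retakh and R.L. Wilson, Quasideterminants, Adv. Math. 193 (2005) 56--141.
\bibitem{GLS} L. Guo, H. Lang and Y. Sheng, Integration and geometrization of Rota--Baxter Lie algebras, Adv. Math. 387 (2021) 107834.
\bibitem{IKR} S. Igonin and S. Konstantinou-Rizos, Local Yang--Baxter correspondences and set-theoretical solutions to the Zamolodchikov tetrahedron equation, arXiv:2302.03059 (2023).
\bibitem{KKS} R.M. Kashaev, I.G. Korepanov and S.M. Sergeev, Functional tetrahedron equation, Theor. Math. Phys. 117 (1998), arXiv:solv-int/9801015.
\bibitem{KR} S. Konstantinou-Rizos, Noncommutative solutions to Zamolodchikov's tetrahedron equation and matrix six-factorisation problems, arXiv:2202.10491 (2022).
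\bibitem{KRK} S. Konstantinou-Rizos and A.A. Kutuzova, Noncommutative Boussinesq and NLS type 2- and 3-simplex maps, arXiv:2501.12462 (2025).
\bibitem{Kor} I.G. Korepanov, Algebraic integrable dynamical systems, $2+1$-dimensional models in wholly discrete space-time, and inhomogeneous models in 2-dimensional statistical physics, arXiv:solv-int/9506003 (1995).
\bibitem{KP} T.E. Kouloukas and V.G. Papageorgiou, Yang--Baxter maps with first-degree-polynomial $2\times2$ Lax matrices, J. Phys. A 42 (2009) 404012.
\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang--Baxter equation, Duke Math. J. 104 (2000) 1--18.
\bibitem{MN} J.M. Maillet and F. Nijhoff, Integrability for multidimensional lattice models, Phys. Lett. B 224 (1989) 389--396.
\bibitem{STS} M.A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, Funct. Anal. Appl. 17 (1983) 259--272.
\bibitem{Ser} S.M. Sergeev, Quantization of three-wave equations, arXiv:nlin/0702041 (2007).
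\bibitem{Zam} A.B. Zamolodchikov, Tetrahedra equations and integrable systems in three-dimensional space, Sov. Phys. JETP 52 (1980) 325--336.
\end{thebibliography}
\end{document}
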